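\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\rw}{D_{1/n}S_n}
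\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title[Sub-Riemannian LDP without exponential moments]{Large deviations for sub-Riemannian random walks without exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random walks with i.i.d.\ horizontal increments on a Carnot group of step $r$. We prove a weak large deviation principle for every centered walk, with no further moment assumption, and for every walk when $r\leqslant 2$. For arbitrary walks in step $r\geqslant3$ we find the optimal moment condition. It is polynomial for $r=3,4$ and stretched exponential of order $1-1/\lfloor (r-1)/2\rfloor$ for $r\geqslant5$. Under any weaker moment condition the weak principle can fail, in contrast with the Euclidean case. The full principle holds with a good rate function exactly when the increments have some exponential moment.
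\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

Cram\'er's theorem in $\R^d$ needs no hypothesis on the distribution. The empirical means of any i.i.d.\ sequence satisfy a weak large deviation principle (LDP), and one exponential moment turns this into a full LDP with a good rate function \cite{BZ}, \cite[Corollary 6.1.6]{DZ}. On nilpotent groups, LDPs have been obtained for light-tailed walks by Baldi and Caramellino \cite{BC}, by Tanaka \cite{Tanaka} in the setting of covering graphs, and by Gordina, Melcher, Mikulincer and Wang \cite{GMMW}, who describe the rate function by horizontal paths.

The purpose of this paper is to determine how much of the Euclidean statement survives on Carnot groups. For centered walks all of it does. For general walks the answer depends on the step of the group, and we find this dependence exactly.

The setting is that of \cite{GMMW}. Let $G$ be a Carnot group of step $r$, with stratified Lie algebra $\fg=V_1\oplus\cdots\oplus V_r$ and dilations $D_a$, $a>0$. The horizontal space $\h=V_1$ carries an inner product. An absolutely continuous path $\gamma$ in $G$ is \emph{horizontal} if its Maurer--Cartan form $c_\gamma(t)=(L_{\gamma(t)^{-1}})_*\gamma'(t)$ lies in $\h$ for a.e.\ $t$. Given i.i.d.\ random vectors $X,X_1,X_2,\dots$ in $\h$, set
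\[
S_n:=\exp(X_1)\cdots\exp(X_n),
\]
and write $\mu_n$ for the law of $\rw$. Put
\[
\Lambda(\lambda):=\log\E e^{\langle\lambda,X\rangle}\in(-\infty,\infty],\qquad
\Lambda^*(v):=\sup_{\lambda\in\h}\big(\langle\lambda,v\rangle-\Lambda(\lambda)\big),
\]
and define
\begin{align}
J(g)&:=\inf\Big\{\int_0^1\Lambda^*(c_\gamma(t))\,dt:\ \gamma\text{ horizontal},\ \gamma(0)=e,\ \gamma(1)=g\Big\},\notag\\
I(g)&:=\sup_{O\ni g\text{ open}}\ \inf_{O}J .\label{e.I}
\end{align}
Thus $I$ is the lower semicontinuous envelope of $J$.

The main theorem of \cite{GMMW} gives an LDP with rate function $J$ for mean zero increments that are sub-Gaussian if $r=2$, and bounded or standard Gaussian if $r\geqslant3$. We use a notion of centering that does not require a mean. Call $X$ \emph{balanced} if, for every $\lambda\in\h$,
\[
\langle\lambda,X\rangle\geqslant0\ \text{ a.s.}\quad\Longrightarrow\quad\langle\lambda,X\rangle=0\ \text{ a.s.}
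\]
Every mean zero vector is balanced, as is every symmetric vector and every vector with full support. Throughout the paper
\[
m:=\Big\lfloor\frac{r-1}{2}\Big\rfloor,\qquad
\psi_r(t):=\begin{cases}\log(1+t),& r=3,4,\\ t^{1-1/m},& r\geqslant5.\end{cases}
\]

\begin{theorem}\label{t.main}
Let $G$ be a Carnot group of step $r$, and suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $X$ is balanced; for instance, $X$ has mean zero or is symmetric.
\item $r\leqslant2$.
\item $r\geqslant3$ and $\E\exp\big(a\psi_r(|X|)\big)<\infty$ for all $a>0$.
\end{enumerate}
Then $\{\mu_n\}$ satisfies the weak LDP with the rate function $I$ in \eqref{e.I}.
\end{theorem}

Cases (i) and (ii) involve no integrability at all. Condition (iii) asks for all polynomial moments in steps $3$ and $4$, for all exponential moments of $|X|^{1/2}$ in steps $5$ and $6$, and so on. One would like to remove it, but it is optimal in every step.

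\begin{theorem}\label{t.sharp}
Let $r\geqslant3$, and let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\liminf_{t\to\infty}\phi(t)/\psi_r(t)<\infty$. Then there are a Carnot group of step $r$ and a horizontal random vector $X$ with $\E e^{\phi(|X|)}<\infty$ for which $\{\mu_n\}$ does not satisfy the weak LDP with any rate function.
\end{theorem}

So the condition $\E e^{\phi(|X|)}<\infty$ guarantees the weak LDP on all Carnot groups of step $r\geqslant 3$ if and only if $\phi/\psi_r\to\infty$. For the full principle the criterion is the Euclidean one.

\begin{corollary}\label{c.full}
On any Carnot group, $\{\mu_n\}$ satisfies the LDP with a good rate function if and only if $\E e^{a|X|}<\infty$ for some $a>0$. The rate function is then $I$. If $\Lambda$ is finite everywhere, then $I=J$.
\end{corollary}

\begin{remark}
Corollary~\ref{c.full} contains \cite[Theorem 1.1]{GMMW}. The envelope in \eqref{e.I} is needed even for mean zero increments with an exponential moment; see Example~\ref{ex.Engel}. The word ``weak'' cannot be dropped from Theorem~\ref{t.main}: Dinwoodie \cite{Dinwoodie} showed that the upper bound can fail for a closed set in $G=\R^3$, where any law is balanced after a translation.
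\end{remark}

For balanced walks, heavy tails have a simple geometric effect. They collapse the normal subgroup generated by the heavy directions.

\begin{corollary}\label{c.quotient}
Suppose that $X$ is balanced and that its support spans $\h$. Let $W$ be the span of $\{\Lambda<\infty\}$, and let $\mathfrak n$ be the ideal generated by the orthogonal complement of $W$ in $\h$. Let $p:G\to\overline G:=G/\exp\mathfrak n$ be the quotient map, and identify the horizontal space of $\overline G$ with $W$. Then $I=\overline I\circ p$, where $\overline I$ is the function \eqref{e.I} on $\overline G$ for the orthogonal projection $\overline X$ of $X$ onto $W$. If $\overline X$ is standard Gaussian, then
\[
I(g)=\tfrac12\,\overline\rho_{cc}\big(e,p(g)\big)^2,
\]
where $\overline\rho_{cc}$ is the Carnot--Carath\'eodory distance of $\overline G$.
\end{corollary}

Let us describe the difficulty and the proof. In \cite{GMMW} the walk is compared with a product of exponentials of block sums. Without exponential moments, the walk may travel much farther than $n$ and return, at no exponential cost. During such an excursion the group law magnifies the fluctuations inside a block, and even those of a single step, to macroscopic size.

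We therefore prove the upper bound without approximating the walk. We write $I$ as a supremum over smooth subsolutions of a Hamilton--Jacobi equation. All subsolutions are functions on a homogeneous space $G/F$, where $F$ is a subgroup of motions that cost nothing. A scaling argument confines the walk to a compact part of $G/F$, and there the subsolutions give approximate exponential supermartingales. The error in one step is governed by the failure of $F$ to be normal. We show that $F$ is normal for balanced walks, and that its part above the $m$th layer is always normal. This is the source of the exponent $1-1/m$.

Several ideas here are borrowed. Duality between value functions and smooth subsolutions is classical in control theory \cite{Vinter}, and Hamilton--Jacobi equations are a standard route to LDPs \cite{FK,KRV}. Producing new costless directions by conjugation comes from geometric control \cite{JK}, and passing to $G/F$ from the theory of Lie semigroups \cite{HN}. Lemma~\ref{l.step} uses the method of mixtures \cite{Robbins}.

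We now compare with the closest earlier results. The increments in \cite{BC} need not be horizontal, and we do not pursue that generality. Kifer and Zeitouni \cite{KZ} treat iterated sums of bounded, possibly dependent, vectors using the continuity of iterated integrals on sets of Lipschitz paths. Under one exponential moment, Borovkov and Mogulskii \cite{BM} proved a version of the LDP for trajectories in $\R^d$, and Vysotsky \cite{Vysotsky} proved a contraction principle for it in which a lower semicontinuous envelope also appears. That work offers another route to the sufficiency part of Corollary~\ref{c.full}. These continuity arguments need an exponential bound on the length of the rescaled path, which is not available in Theorem~\ref{t.main}. To our knowledge, neither that theorem without exponential moments nor Theorem~\ref{t.sharp} was known.

Section~\ref{s.background} collects the background. Theorem~\ref{t.main} and its corollaries are proved in Section~\ref{s.LDP}, where the moment condition is used only in Lemma~\ref{l.moment}. Theorem~\ref{t.sharp} is proved in Section~\ref{s.sharp}.

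\section{Background and setup}\label{s.background}

\subsection{Large deviations principles}

A \emph{rate function} on a metric space is a lower semicontinuous function $I$ with values in $[0,\infty]$. It is \emph{good} if its sublevel sets are compact. Probability measures $\mu_n$ satisfy the \emph{weak LDP} with rate function $I$ if
\[
\liminf_{n\to\infty}\frac1n\log\mu_n(O)\geqslant-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\log\mu_n(K)\leqslant-\inf_KI
\]
for all open $O$ and compact $K$. They satisfy the (full) \emph{LDP} if the second bound holds for all closed sets. We use two standard results.

\begin{theorem}[{\cite[Corollary 6.1.6 and Lemma 1.2.18]{DZ}}]\label{t.DZ}\leavevmode
\begin{enumerate}[(a)]
\item For any law of $X$, the means $\frac1n\sum_{i\leqslant n}X_i$ satisfy the weak LDP in $\h$ with rate function $\Lambda^*$.
\item Suppose that $\{\mu_n\}$ satisfies the weak LDP with rate function $I$ and is exponentially tight, meaning that for each $a$ there is a compact $K$ with $\limsup\frac1n\log\mu_n(K^c)\leqslant-a$. Then $I$ is good and the full LDP holds.
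\end{enumerate}
\end{theorem}

The function $\Lambda$ is convex and lower semicontinuous, with $\Lambda(0)=0$. Hence $\Lambda^*\geqslant0$ and $\Lambda^{**}=\Lambda$. We write $\dom\Lambda^*=\{\Lambda^*<\infty\}$.

\begin{lemma}\label{l.dom}
Let $\h_0$ be the span of the support of $X$. Then the span of $\dom\Lambda^*$ is $\h_0$. If $X$ is balanced, then $\dom\Lambda^*$ contains a neighborhood of $0$ in $\h_0$.
\end{lemma}

\begin{proof}
Since $\Lambda$ vanishes on $\h_0^\perp$, we have $\dom\Lambda^*\subset\h_0$. If $B$ is a ball with $\p(X\in B)>0$, Jensen's inequality gives $\Lambda^*(\E[X\mid X\in B])\leqslant-\log\p(X\in B)$. So the support of $X$ lies in the closure of $\dom\Lambda^*$, which proves the first claim. If $0$ is not an interior point of the convex set $\dom\Lambda^*$ in $\h_0$, there is a nonzero $\lambda\in\h_0$ with $\langle\lambda,\cdot\rangle\geqslant0$ on this set. Then $\langle\lambda,X\rangle$ is a.s.\ nonnegative and is not a.s.\ zero.
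\end{proof}

\subsection{Carnot groups}

We refer to \cite{BLU} for the following facts. The group $G$ is connected and simply connected, and $[V_1,V_j]=V_{j+1}$ with $V_{r+1}=0$. We identify $G$ with $\fg$ by the exponential map, and write $g^{(j)}$ for the component of $g$ in $V_j$. By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{e.BCH}
(gh)^{(j)}=g^{(j)}+h^{(j)}+Q_j(g,h),
\end{equation}
where $Q_j$ is a polynomial of degree at most $j$ in the layers below $j$. Lebesgue measure is a bi-invariant Haar measure. The dilation $D_a$ multiplies $V_j$ by $a^j$ and is an automorphism of both $G$ and $\fg$. A subspace of $\fg$ is invariant under dilations exactly when it is \emph{graded}, that is, the sum of its intersections with the layers.

Extend the inner product of $\h$ to $\fg$ so that the layers are orthogonal, and let $|\cdot|$ be the resulting Euclidean norm. For $Y\in\fg$ and a smooth map $f$ on $G$ we write $(Yf)(g)=\frac{d}{ds}\big|_{s=0}f(ge^{sY})$. The Carnot--Carath\'eodory norm $d_{cc}(g)=\rho_{cc}(e,g)$ is the infimum of $\int|c_\gamma|$ over horizontal paths from $e$ to $g$. It is continuous, subadditive and invariant under inversion. It vanishes only at $e$, has compact sublevel sets, and satisfies $d_{cc}(D_ag)=a\,d_{cc}(g)$.

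For $u\in L^1([0,1],\h)$ let $\Psi(u):=\gamma(1)$, where $\gamma$ is the horizontal path from $e$ with $c_\gamma=u$. Let $A(u):=\int_0^1\Lambda^*(u(t))\,dt$. Then $\rw=\Psi(u_n)$, where $u_n=X_i$ on $(\frac{i-1}n,\frac in)$. The next estimate is a standard continuity property of iterated integrals; compare \cite{KZ}.

\begin{lemma}\label{l.cont}
For every $B$ there is $C_B$ such that, whenever $\|u\|_{L^1},\|v\|_{L^1}\leqslant B$,
\[
|\Psi(u)-\Psi(v)|\leqslant C_B\sup_{t\leqslant1}\Big|\int_0^t(u-v)\,ds\Big|.
\]
\end{lemma}

\begin{proof}
Let $\gamma,\sigma$ be the two paths, and let $\eta$ be the supremum. By \eqref{e.BCH}, $(\gamma^{(j)})'=P_j(\gamma)u$ for a matrix $P_j$ that is polynomial in the layers below $j$. By induction on $j$, the total variations of $\gamma$ and $\sigma$ are bounded in terms of $B$. Now
\[
\gamma^{(j)}(t)-\sigma^{(j)}(t)=\int_0^t\big(P_j(\gamma)-P_j(\sigma)\big)v\,ds+\int_0^tP_j(\gamma)(u-v)\,ds .
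\]
Integration by parts bounds the last term by $C\eta$. A second induction on $j$ gives $\sup_t|\gamma^{(j)}-\sigma^{(j)}|\leqslant C\eta$.
\end{proof}

We also need coordinates on quotients by subgroups that may not be normal.

\begin{lemma}\label{l.pi}
Let $\ff$ be a graded subalgebra, $F=\exp\ff$ and $\fm=\ff^\perp$. Every $g\in G$ is uniquely a product $\pi(g)h$ with $\pi(g)\in\fm$ and $h\in F$. The map $\pi:G\to\fm$ is polynomial, is constant on cosets $gF$, and commutes with dilations. For each $g$, the linear map $Y\mapsto(Y\pi)(g)$ sends $\fg$ onto $\fm$ and has kernel $\ff$.
\end{lemma}

\begin{proof}
Both $\ff$ and $\fm$ are graded. By \eqref{e.BCH}, the equation $g=kh$ can be solved for $k\in\fm$ and $h\in F$ one layer at a time, uniquely and polynomially. So multiplication is a diffeomorphism $\fm\times F\to G$, and $\pi$ is a submersion whose fibers are the cosets $gF$. Uniqueness gives $\pi\circ D_a=D_a\circ\pi$.
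\end{proof}

\section{Large deviations}\label{s.LDP}

Sections~\ref{ss.lower} and \ref{ss.sub} prove the lower bound and a dual formula for $I$, both for an arbitrary law. Section~\ref{ss.F} identifies the space on which the subsolutions live, and Section~\ref{ss.exp} estimates their increase along the walk. These pieces are assembled in Section~\ref{ss.proof}.

\subsection{The lower bound}\label{ss.lower}

\begin{prop}\label{p.lower}
For any law of $X$ and any open $O\subset G$,
\[
\liminf_{n\to\infty}\frac1n\log\mu_n(O)\geqslant-\inf_OJ=-\inf_OI .
\]
\end{prop}

\begin{proof}
We must show that the left side is at least $-A(u)$ whenever $\Psi(u)\in O$ and $A(u)<\infty$.

First let $u\equiv v$ be constant, and fix $\eps\in(0,1)$. By Theorem~\ref{t.DZ}(a) and monotone convergence, there are $\ell$ and $B$ with
\[
\p\Big(\Big|\frac1\ell\sum_{i\leqslant\ell}X_i-v\Big|<\eps,\ \max_{i\leqslant\ell}|X_i|\leqslant B\Big)>e^{-\ell(\Lambda^*(v)+\eps)} .
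\]
Suppose that this event occurs for each of the first $\lceil n/\ell\rceil$ consecutive blocks of $\ell$ increments. Let $\bar u_n$ be obtained from $u_n$ by replacing each $X_i$ with the mean of its block. Both functions are bounded by $B$, their primitives differ by at most $2B\ell/n$, and $|\bar u_n-v|<\eps$. Two applications of Lemma~\ref{l.cont} give
\[
|\rw-\Psi(v)|\leqslant 2C_BB\ell/n+C_{|v|+1}\,\eps .
\]
So $\rw\in O$ if $\eps$ is small and then $n$ is large. This yields the bound $-\Lambda^*(v)-\eps$, and we let $\eps\to0$.

For general $u$, the averages of $u$ over $k$ equal intervals converge to $u$ in $L^1$ as $k\to\infty$, and by Jensen's inequality averaging does not increase $A$. So we may assume that $u$ takes constant values $v_1,\dots,v_k$ on these intervals. Split the walk into $k$ blocks of lengths $n_j$ with $n_j/n\to1/k$. Then $\rw=\prod_jD_{n_j/n}T_j$ with independent $T_j$ of law $\mu_{n_j}$, while $\Psi(u)=\prod_jD_{1/k}e^{v_j}$. There are open sets $O_j\ni e^{v_j}$ such that, for large $n$, the conditions $T_j\in O_j$ force $\rw\in O$. The constant case now gives the bound $-\frac1k\sum_j\Lambda^*(v_j)=-A(u)$.
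\end{proof}

\subsection{Subsolutions and the rate function}\label{ss.sub}

For a smooth function $f$ on $\R\times G$ and $v\in\h$, put
\[
\cL f(t,g;v):=\partial_tf(t,g)+(vf)(t,g).
\]
Along a horizontal path, $\frac{d}{dt}f(t,\gamma(t))=\cL f(t,\gamma(t);c_\gamma(t))$.

\begin{definition}
A smooth function $f:\R\times G\to\R$ is a \emph{subsolution} if $\cL f(t,g;v)\leqslant\Lambda^*(v)$ for all $t,g,v$. The set of subsolutions is denoted by $\cS$.
\end{definition}

Since $\cL f$ is affine in $v$ and $\Lambda^{**}=\Lambda$, an equivalent condition is
\begin{equation}\label{e.sub}
\E\exp\cL f(t,g;X)\leqslant1\qquad\text{for all }(t,g).
\end{equation}
The set $\cS$ contains $0$. It is invariant under left translations of the group $\R\times G$, and under the rescalings $f\mapsto a^{-1}f(at,D_ag)$.

\begin{prop}\label{p.dual}
For any law of $X$ and any $g\in G$,
\[
I(g)=\sup_{f\in\cS}\big(f(1,g)-f(0,e)\big).
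\]
\end{prop}

\begin{proof}
Integration along horizontal paths shows that $f(1,\cdot)-f(0,e)\leqslant J$ for $f\in\cS$. The left side is continuous, so it is also at most $I$.

Conversely, let $0<a<I(g)$. For $t\geqslant0$ let $\mathsf c(t,h)$ be the infimum of $\int_0^t\Lambda^*(c_\gamma)$ over horizontal paths from $e$ to $h$ in time $t$, and let $\mathsf c=\infty$ for $t<0$. Then $\mathsf c(0,e)=0$, and concatenation of paths shows that $\mathsf c$ is subadditive on the group $\R\times G$. For $t>0$ we have $\mathsf c(t,h)=tJ(D_{1/t}h)\geqslant tI(D_{1/t}h)$. Hence there is a symmetric open neighborhood $U$ of $(0,e)$ such that $\mathsf c\geqslant a$ on $U^2x_*$, where $x_*=(1,g)$. For $x\in\R\times G$ define
\[
f_0(x):=\min\Big\{a,\ \inf_{y\in U}\mathsf c(yx)\Big\}.
\]
This function is bounded, and it is upper semicontinuous because $U$ is open. It equals $0$ on $U$ and $a$ on $Ux_*$, and $f_0(xz)\leqslant f_0(x)+\mathsf c(z)$. Take a smooth probability density $\chi$ with compact support in $U$, and set
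\[
f(x):=\int\chi(y)f_0(yx)\,dy=\int\chi(yx^{-1})f_0(y)\,dy .
\]
Then $f$ is smooth, $f(0,e)=0$, $f(1,g)=a$, and $f(xz)\leqslant f(x)+\mathsf c(z)$. For $z=(s,e^{sv})$ with $s>0$ we have $\mathsf c(z)\leqslant s\Lambda^*(v)$. Letting $s\downarrow0$ shows that $f\in\cS$.
\end{proof}

\subsection{The costless subgroup}\label{ss.F}

The space $\h_0$ of Lemma~\ref{l.dom} generates a closed Carnot subgroup of $G$. This subgroup contains the walk, and $I=J=\infty$ outside it. It therefore suffices to prove Theorem~\ref{t.main} on this subgroup. Its step may be smaller than $r$, which is harmless because we only use that $V_j=0$ for $j>r$. So until the end of the proof of Theorem~\ref{t.main} \emph{we assume that the support of $X$ spans $\h$.}

Define
\[
F:=\{h\in G:\ f(t,gh)=f(t,g)\text{ for all }f\in\cS,\ t\in\R,\ g\in G\}.
\]
This is a closed subgroup. It is invariant under dilations, and hence connected. So $F=\exp\ff$ for the graded subalgebra $\ff=\{Y:Yf\equiv0\text{ for all }f\in\cS\}$. Since $\cS$ is left-invariant, these conditions can be tested at a single point. That is, for any fixed $(t,g)$,
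\begin{equation}\label{e.separate}
\begin{aligned}
F&=\{h:\ f(0,h)=f(0,e)\text{ for all }f\in\cS\},\\
\ff&=\{Y:\ (Yf)(t,g)=0\text{ for all }f\in\cS\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{l.ideal}
The space $\ff\cap(V_{m+1}\oplus\cdots\oplus V_r)$ is an ideal of $\fg$. If $X$ is balanced, then $\ff$ is an ideal.
\end{lemma}

\begin{proof}
Let $Z\in\ff$, $v\in\dom\Lambda^*$ and $f\in\cS$. Differentiating the identity $f(t,ge^{sZ}e^{\tau v})=f(t,ge^{sZ}e^{\tau v}e^{-sZ})$ at $\tau=0$ gives
\begin{equation}\label{e.poly}
\sum_{k\geqslant0}\frac{s^k}{k!}\big((\ad_Z^kv)f\big)(t,g)=(vf)(t,ge^{sZ})\leqslant\Lambda^*(v)-\partial_tf(t,g).
\end{equation}
So the left side is a polynomial in $s\in\R$ that is bounded above.

If $Z\in V_j$ with $j\geqslant m+1$, then $\ad_Z^2v\in V_{2j+1}=0$, because $2m+3>r$. The polynomial is then affine, hence constant. Thus $[Z,v]f\equiv0$ for every $f\in\cS$, and $[Z,v]\in\ff\cap V_{j+1}$. The vectors $v$ span $\h$ by Lemma~\ref{l.dom}, and $\h$ generates $\fg$. This proves the first claim.

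If $X$ is balanced and $v$ is small, then \eqref{e.poly} applies to both $v$ and $-v$. So for every $Z\in\ff$ the polynomial is bounded, hence constant. This gives $[\ff,\h]\subset\ff$ and the second claim.
\end{proof}

\begin{notation}
Let $\fa:=\ff$ in cases (i) and (ii) of Theorem~\ref{t.main}, and $\fa:=\ff\cap(V_{m+1}\oplus\cdots\oplus V_r)$ in case (iii). Since $m=0$ in case (ii), $\fa$ is always an ideal. Let $\fm$ and $\pi$ be as in Lemma~\ref{l.pi}. For $g\in G$ and $v\in\h$, put
\[
|v|_g:=|(v\pi)(g)|.
\]
This is the speed in $G/F$ of a path that leaves $g$ in the direction $v$.
\end{notation}

Every subsolution satisfies $f(t,g)=f(t,\pi(g))$. Moreover, $\exp\fa$ is a normal subgroup contained in $F$, so
\begin{equation}\label{e.mod}
\cL f(t,g;v)\text{ depends on $g$ only through its class in }G/\exp\fa .
\end{equation}

\begin{lemma}\label{l.geom}
Let $K\subset\fm$ be compact. The following hold uniformly in $g\in\pi^{-1}(K)$, $t\in[0,1]$ and $v\in\h$.
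\begin{enumerate}[(a)]
\item There are $f_1,\dots,f_\ell\in\cS$ and $C$ such that $|v|_g\leqslant C\sum_j|(vf_j)(t,g)|$.
\item For $f\in\cS$ and $\eps>0$ there are $\eta>0$ and a bounded symmetric open neighborhood $U$ of $e$ such that, for $|t'-t|\leqslant\eta$ and $y\in U$,
\[
|\cL f(t',yg;v)-\cL f(t,g;v)|\leqslant\eps(1+|v|_g).
\]
\item There is $C$ such that $\dist(\Ad_gv,\fa)\leqslant C|v|_g$ in cases (i) and (ii), and in case (iii)
\[
\dist(\Ad_gv,\fa)\leqslant C|v|_g+C(1+d_{cc}(g))^{m-1}|v|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{e.separate} and Lemma~\ref{l.pi}, at each point of $[0,1]\times\fm$ the differentials of the functions $f(t,\cdot)|_{\fm}$, $f\in\cS$, have no common nonzero null vector. By compactness, finitely many subsolutions have this property on all of $[0,1]\times K$, with a uniform lower bound. Apply their differentials to $(v\pi)(g)$.

(b) The function $\tilde f(t,y,k):=f(t,yk)$ is smooth on $\R\times G\times\fm$, and $f(t,yg)=\tilde f(t,y,\pi(g))$. Hence
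\[
\cL f(t,yg;v)=\partial_t\tilde f(t,y,\pi(g))+\partial_k\tilde f(t,y,\pi(g))\big[(v\pi)(g)\big].
\]
The claim follows from the uniform continuity of $\partial_t\tilde f$ and $\partial_k\tilde f$ on compact sets.

(c) Write $g=kh$ with $k\in K$ and $h\in F$, and write $\Ad_hv=Y+Z$ with $Y\in\fm$ and $Z\in\ff$. Since $\pi(ge^{sv})=\pi(ke^{s\Ad_hv})$, we have $(v\pi)(g)=(Y\pi)(k)$. The map $Y\mapsto(Y\pi)(k)$ is injective on $\fm$, so $|Y|\leqslant C|v|_g$ by compactness of $K$. The maps $\Ad_k$ preserve $\fa$ and are uniformly bounded. Therefore
\[
\dist(\Ad_gv,\fa)\leqslant C\dist(\Ad_hv,\fa)\leqslant C|v|_g+C\dist(Z,\fa).
\]
In cases (i) and (ii) we have $Z\in\fa$. In case (iii),
\[
\dist(Z,\fa)\leqslant\sum_{j\leqslant m}|Z^{(j)}|\leqslant\sum_{j\leqslant m}|(\Ad_hv)^{(j)}| .
\]
The map $h\mapsto(\Ad_hv)^{(j)}$ is polynomial and homogeneous of degree $j-1$ under dilations, so its norm is at most $Cd_{cc}(h)^{j-1}|v|$. Finally, $d_{cc}(h)\leqslant C+d_{cc}(g)$.
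\end{proof}

\subsection{Exponential estimates}\label{ss.exp}

The extra term in Lemma~\ref{l.geom}(c) leads to the following random error. Let $L_n:=\sum_{i\leqslant n}|X_i|$, and put
\[
R_n:=\sum_{i\leqslant n}\log(1+\kappa_n|X_i|),\qquad
\kappa_n:=\begin{cases}0&\text{in cases (i) and (ii)},\\ n^{-1}(1+L_n/n)^{m-1}&\text{in case (iii)}.\end{cases}
\]

\begin{lemma}\label{l.moment}
For every $\delta>0$ we have $\frac1n\log\p(R_n>\delta n)\to-\infty$.
\end{lemma}

\begin{proof}
Only case (iii) needs proof. We first show that $\frac1n\log\p(\kappa_n>\eta)\to-\infty$ for every $\eta>0$. This is clear for $m=1$. For $m\geqslant2$ let $\alpha=1-1/m$, and choose $\eps>0$ with $\eps^m<\eta$. Given $a>0$, dominated convergence provides $B$ with $\E\exp(a|X|^\alpha1_{\{|X|>B\}})\leqslant2$. Outside an event of probability at most $(2e^{-a\eps})^n$ we have $\sum_{i\leqslant n}|X_i|^\alpha1_{\{|X_i|>B\}}\leqslant\eps n$. Then $L_n\leqslant Bn+(\eps n)^{1/\alpha}$, and
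\[
\kappa_n\leqslant n^{-1}\big(1+B+\eps^{1/\alpha}n^{1/(m-1)}\big)^{m-1}\longrightarrow\eps^m .
\]
Since $a$ is arbitrary, the claim follows.

All moments of $X$ are finite. Given $a>0$, we can therefore choose $\eta>0$ with $\E(1+\eta|X|)^a\leqslant2$. Markov's inequality gives
\[
\p(R_n>\delta n)\leqslant\p(\kappa_n>\eta)+(2e^{-a\delta})^n,
\]
and again $a$ is arbitrary.
\end{proof}

To control long excursions, we view the first $n$ steps at every scale $N\geqslant n$.

\begin{notation}
For $N\geqslant n$ let $\gamma_N:[0,n/N]\to G$ be the horizontal path from $e$ whose Maurer--Cartan form is $X_i$ on $T_i:=[\frac{i-1}N,\frac iN]$. Thus $\gamma_N(i/N)=D_{1/N}S_i$. For compact $K\subset\fm$, let $\Omega_K$ be the event that $\pi\circ\gamma_N$ stays in $K$. For $f\in\cS$ and $i\leqslant n$, put
\[
\Delta_i:=\max_{t\in T_i}|X_i|_{\gamma_N(t)},\qquad M_i^f:=\max_{t\in T_i}\cL f(t,\gamma_N(t);X_i).
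\]
Let $\cF_i$ be the $\sigma$-algebra generated by $X_1,\dots,X_i$. All constants below are independent of $n$ and $N$.
\end{notation}

We cannot apply \eqref{e.sub} directly to $M_i^f$, because the point where the maximum is attained depends on $X_i$. The next lemma bounds the cost of guessing this point in advance.

\begin{lemma}\label{l.step}
Given $K$, $f\in\cS$ and $\eps>0$, there are $C_\eps$ and $n_0$ with the following property. For $N\geqslant n\geqslant n_0$ there are positive $\cF_i$-measurable random variables $Z_i$ with $\E[Z_i\mid\cF_{i-1}]\leqslant1$ such that, on $\Omega_K$,
\[
M_i^f\leqslant\log Z_i+\eps(1+\Delta_i)+C_\eps\log(1+\kappa_n|X_i|),\qquad 1\leqslant i\leqslant n .
\]
\end{lemma}

\begin{proof}
Take $U$ and $\eta$ from Lemma~\ref{l.geom}(b), applied with $\eps/2$, and let $n_0\geqslant1/\eta$. Let $\omega$ be the probability measure on $G$ that has an atom of mass $e^{-\eps/2}$ at the identity and otherwise has a density proportional to $(1+|y|)^{-\dim G-1}$. We claim that, for some $C'$,
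\begin{equation}\label{e.prior}
\omega(Uy)\geqslant e^{-\eps/2}(1+|y|)^{-C'}\qquad\text{for all }y\in G .
\end{equation}
If $y\in U$, then $Uy$ contains the atom. In general $Uy$ has the same volume as $U$, and by \eqref{e.BCH} its points have norm at most $C(1+|y|)^r$. So $\omega(Uy)\geqslant c(1+|y|)^{-r(\dim G+1)}$. For $y\notin U$ the norm $|y|$ is bounded away from $0$, so $c$ can be absorbed by increasing the exponent. This proves \eqref{e.prior}.

Let $t_0=(i-1)/N$ and $g=\gamma_N(t_0)$, and define
\[
Z_i:=\int_G\exp\cL f(t_0,yg;X_i)\,\omega(dy).
\]
Since $g$ is $\cF_{i-1}$-measurable, \eqref{e.sub} gives $\E[Z_i\mid\cF_{i-1}]\leqslant1$.

Now work on $\Omega_K$. Suppose that $M_i^f$ is attained at $t=t_0+s$, where $0\leqslant s\leqslant1/N$. We have $\gamma_N(t)=\exp(s\Ad_gX_i)\,g$. Let $Y$ be the component of $\Ad_gX_i$ orthogonal to $\fa$, and let $y_*=\exp(sY)$. Then $y_*g$ and $\gamma_N(t)$ have the same class in $G/\exp\fa$. By \eqref{e.mod} and Lemma~\ref{l.geom}(b), for every $y\in U$,
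\[
\cL f(t_0,yy_*g;X_i)=\cL f(t_0,y\gamma_N(t);X_i)\geqslant M_i^f-\tfrac\eps2(1+\Delta_i).
\]
Restricting the integral to $Uy_*$ and using \eqref{e.prior}, we obtain
\[
M_i^f\leqslant\log Z_i+\tfrac\eps2(1+\Delta_i)+\tfrac\eps2+C'\log(1+|y_*|).
\]
Since $d_{cc}(g)\leqslant L_n/N\leqslant L_n/n$, Lemma~\ref{l.geom}(c) gives $|y_*|\leqslant C(\Delta_i/N+\kappa_n|X_i|)$, where we may take $C\geqslant1$. Hence
\[
\log(1+|y_*|)\leqslant C\Delta_i/N+C\log(1+\kappa_n|X_i|).
\]
It remains to increase $n_0$ so that $CC'/n_0\leqslant\eps/2$.
\end{proof}

The length of $\gamma_N$ in $G$ may be very large. The subsolutions nevertheless control its length in $G/F$.

\begin{lemma}\label{l.length}
Given $K$ and $a>0$, there are $B$ and $n_0$ such that, for $N\geqslant n\geqslant n_0$,
\[
\p\Big(\Omega_K,\ R_n\leqslant n,\ \sum_{i\leqslant n}\Delta_i>BN\Big)\leqslant e^{-aN}.
\]
\end{lemma}

\begin{proof}
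On $T_i$ the curve $\pi\circ\gamma_N$ is a polynomial of bounded degree, with speed $|X_i|_{\gamma_N(t)}$. Equivalence of norms on polynomials gives $\Delta_i\leqslant CN\int_{T_i}|X_i|_{\gamma_N(t)}\,dt$.

Take $f_1,\dots,f_\ell$ from Lemma~\ref{l.geom}(a), and put $\varphi_j(t)=f_j(t,\gamma_N(t))$. The functions $f_j$ and $\partial_tf_j$ are bounded on $[0,1]\times\pi^{-1}(K)$. Using $|\varphi_j'|=2(\varphi_j')^+-\varphi_j'$, we find that on $\Omega_K$
\[
\sum_i\Delta_i\leqslant CN\Big(1+\sum_j\int_0^{n/N}|\varphi_j'|\,dt\Big)\leqslant C_1\Big(N+\sum_{i,j}\big(M_i^{f_j}\big)^+\Big).
\]
Apply Lemma~\ref{l.step} to each $f_j$ with $\eps=1/(2\ell C_1)$, and call the resulting variables $Z_i^j$. Let $W_i:=(1+\sum_jZ_i^j)/(\ell+1)$. Then $\E[W_i\mid\cF_{i-1}]\leqslant1$ and $(\log Z_i^j)^+\leqslant\log(\ell+1)+\log W_i$. The terms $\eps\Delta_i$ contribute $\frac12\sum_i\Delta_i$ to the right side and can be moved to the left. So on $\Omega_K\cap\{R_n\leqslant n\}$,
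\[
\sum_i\Delta_i\leqslant C_2N+2\ell C_1\sum_i\log W_i .
\]
Since $\E\prod_iW_i\leqslant1$, Markov's inequality gives the claim with $B=C_2+2\ell C_1a$.
\end{proof}

We say that $f$ \emph{rises by $a$} along $\gamma_N$ if $f(t,\gamma_N(t))-f(s,\gamma_N(s))\geqslant a$ for some $0\leqslant s\leqslant t\leqslant n/N$.

\begin{prop}\label{p.rise}
Given $K$, $f\in\cS$ and $0<b<a$, there are $\delta>0$ and $n_0$ such that, for $N\geqslant n\geqslant n_0$,
\[
\p\big(\Omega_K,\ R_n\leqslant\delta n,\ f\text{ rises by $a$ along }\gamma_N\big)\leqslant e^{-bN}.
\]
\end{prop}

\begin{proof}
If $f$ rises by $a$ on $[s,t]$, then $aN\leqslant\sum_i\theta_iM_i^f$, where $\theta_i$ is the fraction of $T_i$ covered by $[s,t]$. Only the first and last nonzero weights can differ from $1$. Replace each of these by $1$ if $M_i^f\geqslant0$ and by $0$ otherwise. This shows that $aN\leqslant\sum_{i\in P}M_i^f$ for a nonempty interval of integers $P\subset\{1,\dots,n\}$.

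Take $B$ from Lemma~\ref{l.length}. Choose $\eps$, and then $\delta\leqslant1$, so that $\eps(1+B)+C_\eps\delta\leqslant(a-b)/2$. If the event in question occurs and $\sum_i\Delta_i\leqslant BN$, then Lemma~\ref{l.step} gives $\sum_{i\in P}\log Z_i\geqslant(a+b)N/2$. There are at most $n^2$ intervals $P$, and $\E\prod_{i\in P}Z_i\leqslant1$ for each of them. So the probability is at most $e^{-aN}+n^2e^{-(a+b)N/2}$. This is at most $e^{-bN}$ for all $N\geqslant n$, once $n$ is large.
\end{proof}

\subsection{LDP for the random walk}\label{ss.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The lower bound is Proposition~\ref{p.lower}. For the upper bound, let $g\in G$ and $0<b<I(g)$. It suffices to find a neighborhood $K_0$ of $g$ with
\begin{equation}\label{e.local}
\limsup_{n\to\infty}\frac1n\log\mu_n(K_0)\leqslant-b,
\end{equation}
since a compact set on which $I>b$ is covered by finitely many such neighborhoods. By Proposition~\ref{p.dual} there are $a>b$, $f\in\cS$ and a compact neighborhood $K_0$ of $g$ such that $f(1,\cdot)-f(0,e)\geqslant a$ on $K_0$. Let
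\[
E_n:=\{\rw\in K_0\},\qquad\varrho_n:=\max_{t\leqslant1}d_{cc}\big(\pi(\gamma_n(t))\big).
\]

We first treat large values of $\varrho_n$. The compact shell $\Sigma:=\{x\in\fm:\frac12\leqslant d_{cc}(x)\leqslant1\}$ is disjoint from $F$. By \eqref{e.separate} and compactness, there are $c>0$ and $f_1,\dots,f_\ell\in\cS$, normalized by $f_j(0,e)=0$, with $\max_j|f_j(0,\cdot)|\geqslant3c$ on $\Sigma$. By continuity, for all sufficiently large $k$,
\begin{equation}\label{e.shell}
\begin{aligned}
\max_j|f_j|&\geqslant2c&&\text{on }[0,2^{-k}]\times\Sigma,\\
\max_j|f_j|&\leqslant c&&\text{on }\{2^{-k}\}\times D_{2^{-k}}K_0 .
\end{aligned}
\end{equation}
Suppose that $E_n$ occurs and $2^{k-1}<\varrho_n\leqslant2^k$, and put $N=2^kn$. Since $\gamma_N(t)=D_{2^{-k}}\gamma_n(2^kt)$, the curve $\pi\circ\gamma_N$ stays in $\{d_{cc}\leqslant1\}$ and meets $\Sigma$, while $\gamma_N$ ends in $D_{2^{-k}}K_0$. By \eqref{e.shell}, some $f_j$ rises by $c$ along $\gamma_N$: before the visit to $\Sigma$ if $f_j\geqslant2c$ there, and after it if $f_j\leqslant-2c$ there. Proposition~\ref{p.rise} gives $\delta$ and $n_0$, independent of $k$, such that
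\[
\p\big(E_n,\ R_n\leqslant\delta n,\ 2^{k-1}<\varrho_n\leqslant2^k\big)\leqslant\ell\exp(-c2^{k-1}n),\qquad n\geqslant n_0 .
\]
Fix $k_0$ so large that \eqref{e.shell} holds for $k>k_0$ and that the sum of these bounds over $k>k_0$ is at most $e^{-bn}$ for every $n\geqslant1$.

On $E_n\cap\{\varrho_n\leqslant2^{k_0}\}$, the curve $\pi\circ\gamma_n$ stays in a fixed compact set and $f$ rises by $a$ along $\gamma_n$. Apply Proposition~\ref{p.rise} with $N=n$, decreasing $\delta$ if necessary. Altogether, for large $n$,
\[
\mu_n(K_0)\leqslant2e^{-bn}+\p(R_n>\delta n).
\]
Lemma~\ref{l.moment} now gives \eqref{e.local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.full}]
Suppose that $\E e^{a|X|}<\infty$ for some $a>0$. Then case (ii) or (iii) of Theorem~\ref{t.main} applies. Moreover $d_{cc}(\rw)\leqslant L_n/n$, and
\[
\p(L_n>Bn)\leqslant\big(e^{-aB}\,\E e^{a|X|}\big)^n .
\]
So $\{\mu_n\}$ is exponentially tight, and Theorem~\ref{t.DZ}(b) applies.

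Conversely, suppose that the LDP holds with a good rate function. For large $B$ this function is at least $2$ on the closed set $\{|g^{(1)}|\geqslant B\}$. Hence $\p(|X_1+\dots+X_n|\geqslant Bn)\leqslant e^{-n}$ for large $n$. Taking the difference of consecutive sums gives $\p(|X|\geqslant2Bn)\leqslant e^{-n}+e^{-(n-1)}$, so $X$ has an exponential moment.

Finally, if $\Lambda$ is finite everywhere, then $\Lambda^*(v)/|v|\to\infty$ as $|v|\to\infty$. Let $\Psi(u_k)\to g$ and $A(u_k)\to I(g)<\infty$. The functions $u_k$ are uniformly integrable, so a subsequence converges weakly in $L^1$ to some $u$, and its primitives converge uniformly. Lemma~\ref{l.cont} gives $\Psi(u)=g$. The functional $A$ is convex, and it is lower semicontinuous on $L^1$ by Fatou's lemma. So it is weakly lower semicontinuous, and $J(g)\leqslant A(u)\leqslant I(g)$.
\end{proof}

\subsection{The variational problem for balanced random walks}

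\begin{proof}[Proof of Corollary~\ref{c.quotient}]
Write $W^\perp$ for the complement of $W$ in $\h$. The ideal $\mathfrak n$ is graded and meets $\h$ in $W^\perp$. So $\overline G$ is a Carnot group, possibly trivial, with horizontal space $\h/W^\perp\cong W$.

Let $f\in\cS$. By \eqref{e.sub}, the linear form $v\mapsto(vf)(t,g)$ is represented by a vector at which $\Lambda$ is finite. This vector lies in $W$, and so $W^\perp\subset\ff$. Lemma~\ref{l.ideal} then gives $\mathfrak n\subset\ff$. Hence $f(t,g)=\bar f(t,p(g))$ for a smooth $\bar f$. For any two functions related in this way, $\cL f(t,g;X)=\cL\bar f(t,p(g);\overline X)$. By \eqref{e.sub}, the subsolutions for $X$ are therefore exactly the pullbacks of those for $\overline X$. Proposition~\ref{p.dual} gives $I=\overline I\circ p$.

If $\overline X$ is standard Gaussian, its action is $\frac12\int_0^1|c_\gamma|^2$. By the Cauchy--Schwarz inequality and reparametrization at constant speed, the infimum of this action is half the squared distance, as in \cite{GMMW}. That function is continuous, so it equals its envelope.
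\end{proof}

For example, on the three-dimensional Heisenberg group let $X=(\xi,\eta)$, with $\xi$ standard Cauchy and $\eta$ an independent standard Gaussian. Then $I(x,y,z)=y^2/2$.

\begin{example}[The envelope is needed]\label{ex.Engel}
The Engel group has global coordinates $(x,y,z,w)$ in which horizontal paths solve
\[
x'=u_1,\qquad y'=u_2,\qquad z'=xu_2,\qquad w'=x^2u_2 .
\]
Let $X=(\xi,\eta)$, where $\xi$ has density $\frac12e^{-|s|}$ and $\eta$ is an independent uniform sign. Then $\Lambda^*(u)=\infty$ if $|u_2|>1$, and $\Lambda^*(u_1,1)\leqslant|u_1|+\log2$. Take $g=(1,1,0,0)$. A path of finite action ending at $g$ must have $u_2=1$ a.e. Then $w(1)=0$ forces $x\equiv0$, contradicting $x(1)=1$. So $J(g)=\infty$. On the other hand, the paths with $u_2=1$ and $u_1=\eps^{-1}1_{[1-\eps,1]}$ have endpoints tending to $g$ as $\eps\to0$. So $I(g)\leqslant1+\log2$.
\end{example}

\section{Sharpness of the moment condition}\label{s.sharp}

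We now prove Theorem~\ref{t.sharp}. Each increment will consist of a displacement in a plane together with a quadratic reward, which is collected along that displacement. There are $M$ types of increments, and each is rewarded only near its own segment. A step out and a step back can have any common type, so the walk pays the factor $1/M$ once for two rewards. This beats every path of the variational problem. We make this strategy available only along a sparse sequence of times.

\subsection{The group}

Let $m\geqslant1$. Let $\mathcal P$ be the space of polynomials of degree at most $2$ on $\R^2$, and write $q=q^0+q^1+q^2$ for the decomposition into homogeneous parts. Put $\h=\R\oplus\R^2\oplus\mathcal P$, with the Euclidean norm of the coefficients. To $u=(\eta,\xi,q)\in\h$ we associate the vector field
\[
\mathsf A_u:=\eta\,\partial_y+y^{m-1}(\xi_1\partial_{x_1}+\xi_2\partial_{x_2})+\sum_{j=0}^2q^j(x)\,\partial_{w_j}
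\]
on $\R^6$, with coordinates $(y,x_1,x_2,w_0,w_1,w_2)$. Give $y$ weight $1$, the $x_i$ weight $m$, and $w_j$ weight $jm+1$. Let $E$ be the space of polynomials on $\R^6$ of weighted degree at most $2m+1$.

The map $u\mapsto\mathsf A_u\in\operatorname{End}(E)$ is injective. Each $\mathsf A_u$ lowers the weighted degree by exactly one, so a bracket of $j$ of these operators lowers it by exactly $j$. They therefore generate a stratified Lie algebra $\fg$ with first layer $\h$ and step at most $2m+1$. The step equals $2m+1$, because $\partial_{x_1}\in V_m$ and $[\partial_{x_1},[\partial_{x_1},x_1^2\partial_{w_2}]]=2\partial_{w_2}$. Let $G=\exp\fg$, a Carnot group of unipotent operators on $E$.

For $u\in L^1([0,1],\h)$ and $P\in E$ we have
\[
(\Psi(u)P)(\zeta(0))=P(\zeta(1))\qquad\text{whenever }\zeta'(t)=\mathsf A_{u(t)}(\zeta(t)).
\]
Indeed, evaluation at $\zeta(t)$ is a linear form $\lambda_t$ on $E$ solving $\lambda_t'=\lambda_t\mathsf A_{u(t)}$, while the horizontal path solves $\gamma'=\gamma\mathsf A_{u(t)}$. We use two consequences.
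\begin{enumerate}[(A)]
\item A family of elements $\Psi(u)$ is relatively compact in $G$ if the points $\zeta(1)$ are bounded, uniformly over the family and over $|\zeta(0)|\leqslant1$. This is because the operators are then bounded and $G$ is closed in $\operatorname{End}(E)$.
\item The continuous function $\Phi(g):=\big(g(w_0+w_1+w_2)\big)(0)$ satisfies
\[
\Phi(\Psi(u))=\int_0^1q_t(x(t))\,dt,
\]
where $u(t)=(\eta_t,\xi_t,q_t)$ and $x(t)$ is the $x$-component of the solution with $\zeta(0)=0$.
\end{enumerate}

\subsection{The rewards}

For $\sigma\geqslant100$ let $M=\lceil e^\sigma\rceil$. Write $z=x_1/M^2$, and for $1\leqslant k\leqslant M$ define
\begin{equation}\label{e.reward}
v_k:=(M^2,k),\qquad q_k(x):=\sigma\big(4z(1-z)-(x_2-kz)^2\big).
\end{equation}

\begin{lemma}\label{l.reward}
We have $\int_0^1q_k(sv_k)\,ds=2\sigma/3$ for every $k$, and $\frac1M\sum_ke^{q_k(x)}\leqslant\sigma$ for every $x\in\R^2$.
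\end{lemma}

\begin{proof}
The first claim follows from $q_k(sv_k)=4\sigma s(1-s)$. If $z\leqslant1/\sigma$, then $e^{q_k(x)}\leqslant e^4\leqslant\sigma$. If $z>1/\sigma$, we use $4z(1-z)\leqslant1$ and compare the sum with a Gaussian integral:
\[
\frac1M\sum_ke^{q_k(x)}\leqslant\sum_{k\in\mathbb Z}e^{-\sigma(x_2-kz)^2}\leqslant1+\frac1z\sqrt{\frac\pi\sigma}\leqslant1+\sqrt{\pi\sigma}\leqslant\sigma .\qedhere
\]
\end{proof}

\subsection{Failure of the weak LDP}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
We work on the group above, which has step $r$ if $r$ is odd. If $r=2m+2$, we take its product with any Carnot group of step $r$ and keep the walk in the first factor.

\emph{The law.} Let $t_n=e^{3n}$ if $m=1$, and $t_n=n^{m/(m-1)}$ if $m\geqslant2$. Then $\psi_r(t_n)\leqslant4n$. By assumption there are arbitrarily large $t$ with $\phi(t)\leqslant C\psi_r(t)$. If $n$ is even and $t_n\leqslant t<t_{n+2}$, this gives $\phi(t_n)\leqslant4C(n+2)$. So there are $b>0$ and an infinite set $\mathcal N$ of even integers with
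\[
\phi(t_n)\leqslant bn\qquad\text{for }n\in\mathcal N .
\]
Put $p_n=n^{-3}e^{-bn}$ for $n\geqslant 1$. Define probability measures $\nu_0$ and $\nu_n$, $n\in\mathcal N$, on $\h$, and constants $a,\theta$, as follows.
\begin{itemize}
\item If $m=1$, let $\nu_0$ be the point mass at $0$. Let $\nu_n$ be uniform on the $2M$ vectors $(0,\pm nv_k,\,bn+q_k)$, where \eqref{e.reward} is used with $\sigma=n$. Put $a=2b+1.2$ and $\theta=\log1.01$.
\item If $m\geqslant2$, fix $\sigma\geqslant100$ with $0.1\sigma-\log(\sigma+1)>2b+2$. Let $\nu_0$ be uniform on the $2M$ vectors $(0,\pm v_k,q_k)$, and let $\nu_n$ be uniform on $(\pm t_n,0,0)$. Put $a=0.6\sigma$ and $\theta=\log(\sigma+1)$.
\end{itemize}
After removing finitely many elements of $\mathcal N$, we may assume that every $n\in\mathcal N$ exceeds $100$ and that $\nu_n$ is supported in $\{|u|\leqslant t_n\}$. For a sequence $n_1<n_2<\cdots$ in $\mathcal N$, to be chosen below, let $X$ have the law
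\[
\nu:=p_0\nu_0+\sum_{j\geqslant1}p_{n_j}\nu_{n_j},\qquad p_0:=1-\sum_{j\geqslant 1}p_{n_j}\geqslant0.99 .
\]
Then $\E e^{\phi(|X|)}\leqslant C+\sum_jn_j^{-3}<\infty$.

\emph{A lower bound along $n_j$.} We claim that, for any choice of the sequence, there is a compact set $K\subset\{\Phi>a\}$ with
\begin{equation}\label{e.good}
\limsup_{n\to\infty}\frac1n\log\mu_n(K)>-(a-\theta).
\end{equation}
Let $n=n_j$. A \emph{pair} means two consecutive increments taken from the $2M$ vectors above, with the same index $k$ and with signs $+$ and then $-$. Under the uniform law on these vectors, a pair has probability $1/(4M)$.

Suppose that $m=1$. Consider the event that the first two increments form a pair from the support of $\nu_n$ and the other $n-2$ vanish. Its probability is at least $p_n^2(4M)^{-1}0.99^{n}$, which exceeds $e^{-(2b+1.02)n}$ for large $n$. Note that $2b+1.02<a-\theta$. On this event, (B) and Lemma~\ref{l.reward} give $\Phi(\rw)=2b+4/3>a$.

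To check (A), start from any $\zeta(0)$ in the unit ball. The coordinate $y$ is constant, and $x$ moves by $v_k$ and comes back. During this motion $|z|\leqslant2$, while $x_2-kz$ is constant with $|x_2-kz|\leqslant2$. Each step lasts for time $1/n$ and $\sigma=n$, so the increments of $w_0,w_1,w_2$ are bounded uniformly in $n$ and $k$.

Suppose that $m\geqslant2$. Consider the event that $X_1=(t_n,0,0)$, that $X_n=-X_1$, and that the increments between them form $(n-2)/2$ consecutive pairs, with arbitrary indices. Since $M\leqslant2e^\sigma$, its probability is at least
\[
\Big(\frac{p_n}2\Big)^2\Big(\frac{0.99^2}{4M}\Big)^{(n-2)/2}\geqslant e^{-(2b+\sigma/2+2)n}
\]
for large $n$. By the choice of $\sigma$ we have $2b+\sigma/2+2<a-\theta$.

On this event the first step adds $t_n/n=n^{1/(m-1)}$ to $y$, and the last step removes it. Each step in between moves $x$ by
\[
\pm\big(1+y(0)\,n^{-1/(m-1)}\big)^{m-1}v_k .
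\]
So for $|\zeta(0)|\leqslant1$, the coordinate $x$ and the velocities $w_j'$ stay bounded uniformly in $n$, and (A) applies. For $\zeta(0)=0$ the displacement is exactly $\pm v_k$. Hence (B) and Lemma~\ref{l.reward} give $\Phi(\rw)=\frac{n-2}n\cdot\frac{2\sigma}3\geqslant0.65\sigma>a$.

In both cases, let $K$ be the closure of the set of values taken by $\rw$ on these events, over all $j$. It is compact by (A), it lies in $\{\Phi>a\}$, and \eqref{e.good} holds.

\emph{An upper bound in the gaps.} We now choose the sequence so that
\begin{equation}\label{e.bad}
\liminf_{n\to\infty}\frac1n\log\mu_n(\Phi\geqslant a)\leqslant-(a-\theta).
\end{equation}
Take any $n_1\in\mathcal N$, and suppose that $n_1,\dots,n_j$ have been chosen. Let $\tilde\nu_j:=\nu_0+\sum_{i\leqslant j}p_{n_i}\nu_{n_i}$, and let $s_j$ be its total mass. By Lemma~\ref{l.reward} and the bound $\sum_{n>100}n^{-2}\leqslant0.01$,
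\[
\int e^{q(x)}\,d\tilde\nu_j(\eta,\xi,q)\leqslant e^\theta\qquad\text{for every }x\in\R^2 .
\]
For fixed $x$, the value $q(x)$ is a linear form on $\h$. So for the probability measure $\tilde\nu_j/s_j$ we have $\Lambda^*(\eta,\xi,q)\geqslant q(x)-\theta+\log s_j$ for all $x$. By (B) and the continuity of $\Phi$, the corresponding rate function satisfies $I\geqslant\Phi-\theta+\log s_j$. This measure has finite support, so Corollary~\ref{c.full} applies to the closed set $\{\Phi\geqslant a\}$. Multiplying by $s_j^N$, we find $N_j\geqslant j$ such that
\[
\tilde\nu_j^{\otimes N_j}\big(\Phi(D_{1/N_j}S_{N_j})\geqslant a\big)\leqslant e^{-N_j(a-\theta-1/j)} .
\]
Choose $n_{j+1}>n_j$ in $\mathcal N$ so large that $\sum_{n\geqslant n_{j+1}}p_n\leqslant e^{-N_j^2}$. Whatever the later choices, $\nu$ is the sum of a measure dominated by $\tilde\nu_j$ and a measure of mass at most $e^{-N_j^2}$. Therefore
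\[
\mu_{N_j}(\Phi\geqslant a)\leqslant e^{-N_j(a-\theta-1/j)}+N_je^{-N_j^2},
\]
which proves \eqref{e.bad}.

\emph{Conclusion.} Suppose that the weak LDP held with some rate function $I'$. The compact set $K$ lies in the open set $O=\{\Phi>a\}$, so
\[
\limsup_{n\to\infty}\frac1n\log\mu_n(K)\leqslant-\inf_KI'\leqslant-\inf_OI'\leqslant\liminf_{n\to\infty}\frac1n\log\mu_n(O).
\]
This contradicts \eqref{e.good} and \eqref{e.bad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ}
R.~R. Bahadur and S.~L. Zabell, \emph{Large deviations of the sample mean in general vector spaces}, Ann. Probab. \textbf{7} (1979), 587--621.

\bibitem{BC}
P.~Baldi and L.~Caramellino, \emph{Large and moderate deviations for random walks on nilpotent groups}, J. Theoret. Probab. \textbf{12} (1999), 779--809.

\bibitem{BLU}
A.~Bonfiglioli, E.~Lanconelli, and F.~Uguzzoni, \emph{Stratified {L}ie groups and potential theory for their sub-{L}aplacians}, Springer, Berlin, 2007.

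\bibitem{BM}
A.~A. Borovkov and A.~A. Mogulskii, \emph{Large deviation principles for random walk trajectories. II, III}, Theory Probab. Appl. \textbf{57} (2013), 1--27, and \textbf{58} (2014), 25--37.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, corrected reprint of the second edition, Springer, Berlin, 2010.

\bibitem{Dinwoodie}
I.~H. Dinwoodie, \emph{A note on the upper bound for i.i.d.\ large deviations}, Ann. Probab. \textbf{19} (1991), 1732--1736.

\bibitem{FK}
J.~Feng and T.~G. Kurtz, \emph{Large deviations for stochastic processes}, Mathematical Surveys and Monographs, vol.~131, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{GMMW}
M.~Gordina, T.~Melcher, D.~Mikulincer, and J.~Wang, \emph{Large deviations principle for sub-{R}iemannian random walks}, arXiv:2210.05817.

\bibitem{HN}
J.~Hilgert and K.-H. Neeb, \emph{Lie semigroups and their applications}, Lecture Notes in Math., vol.~1552, Springer, Berlin, 1993.

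\bibitem{JK}
V.~Jurdjevic and I.~Kupka, \emph{Polynomial control systems}, Math. Ann. \textbf{272} (1985), 361--368.

\bibitem{KZ}
Yu.~Kifer and O.~Zeitouni, \emph{Large deviations for iterated sums and integrals}, arXiv:2507.09321.

\bibitem{KRV}
R.~C. Kraaij, F.~Redig, and R.~Versendaal, \emph{Classical large deviation theorems on complete {R}iemannian manifolds}, Stochastic Process. Appl. \textbf{129} (2019), 4294--4334.

\bibitem{Robbins}
H.~Robbins, \emph{Statistical methods related to the law of the iterated logarithm}, Ann. Math. Statist. \textbf{41} (1970), 1397--1409.

\bibitem{Tanaka}
R.~Tanaka, \emph{Large deviation on a covering graph with group of polynomial growth}, Math. Z. \textbf{267} (2011), 803--833.

\bibitem{Vinter}
R.~Vinter, \emph{Convex duality and nonlinear optimal control}, SIAM J. Control Optim. \textbf{31} (1993), 518--538.

\bibitem{Vysotsky}
V.~Vysotsky, \emph{Contraction principle for trajectories of random walks and {C}ram\'er's theorem for kernel-weighted sums}, arXiv:1909.00374.

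\end{thebibliography}

\end{document}
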